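# Repeated order-chaos-order transitions and algebraic stickiness in the planar restricted three-body problem

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the planar circular restricted three-body problem just after the neck at $L_1$ opens. For every mass ratio outside a discrete set, we prove that order and chaos alternate infinitely often in the lunar realm as the Jacobi constant approaches its critical value. Each cycle is caused by a tangency of the invariant manifolds of the Lyapunov orbit. Each cycle also contains a Jacobi constant at which the probability of remaining near the Moon for a time $t$ is at least of order $t^{-3}$, so that the mean transit time is infinite. After averaging over the Jacobi constant, this probability is still at least of order $t^{-4}$. For an exceptional mass ratio, if any exists, the manifolds coincide and the decay is exponential.

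## 1 Introduction

Hamiltonian systems with two degrees of freedom typically have islands of stability inside a chaotic sea. Chaotic orbits can linger near the islands, a phenomenon called *stickiness*. Simulations indicate that the lingering times have algebraic tails (Karney 1983; Chirikov and Shepelyansky 1999; Cristadoro and Ketzmerick 2008). The proofs of such tails known to us concern specially constructed systems (e.g., Pesin et al. 2020).

In Celestial Mechanics, these tails govern the duration of temporary capture. De Oliveira, Sousa-Silva and Caldas (2020) studied the bounded Earth-Moon system numerically. They observed one order-chaos-order transition and related it to the manifolds of the Lyapunov orbit around $L_1$. They also displayed stickiness through a *transit time* $|t_ft_b|$, the product of the forward and backward exit times.

The rigorous theory of the neck goes back to Conley (1968). Llibre, Martínez and Simó (1985) found transverse homoclinic orbits around the heavier primary when the other mass is small. Liu and Salomão (2025, 2026) and Kandel (2026) obtained homoclinic orbits for every mass ratio near the critical energy, and positive entropy provided the stable and unstable branches differ. Homoclinic bifurcations at infinity were studied by Gorodetski and Kaloshin (2026). We know of no earlier proof of an algebraic tail for residence times in this problem.

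Here we prove that the order-chaos-order transition recurs infinitely often, in a local form, and that it forces algebraic stickiness. The result covers all mass ratios outside a discrete set, hence all but finitely many in $[0.012,0.0123]$. We do not prove that a prescribed number, such as $0.01215$, lies outside that set.

Several ingredients are classical. The Hénon map appears near quadratic tangencies (Mora and Romero 1997; Duarte 2008; Gonchenko and Gonchenko 2009). Its island is known numerically to collapse at the 1:3 resonance (Meiss 1997; Miguel et al. 2013). Spiraling near the neck was used by Churchill and Rod (1980) and Mielke et al. (1992). Action bounds control the continuation of periodic orbits (Frauenfelder and van Koert 2018), and secondary tangencies can remove degeneracies (Dujardin 2023, in a complex setting). Our task is to produce quadratic tangencies with the mass ratio held fixed, and to prove that the resonant orbit is accessible from the neck.

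Sec. 2 describes the model and states the theorem. Sec. 3 derives a cycle from a tangency, and Sec. 4 shows that the tangencies exist. Sec. 5 estimates the residence times, and Sec. 6 concludes.

## 2 Physical system

In the synodic frame the equations of motion are

$$\ddot x-2\dot y=\Omega_x,\qquad \ddot y+2\dot x=\Omega_y,\qquad \Omega=\frac{x^2+y^2}{2}+\frac{1-\mu}{r_1}+\frac{\mu}{r_2},$$

where $r_1,r_2$ are the distances to the primaries. We call the primary of mass $\mu$ the Moon for every $\mu\in(0,1)$, so the results apply to both realms. Collisions are regularized by the Levi-Civita transformation. The flow is reversed by $R(x,y,\dot x,\dot y)=(x,-y,-\dot x,\dot y)$.

The Jacobi constant is $C=2\Omega-\dot x^2-\dot y^2$, with value $C_1$ at $L_1$. We use the energy $h=(C_1-C)/2>0$. The letters $c$ and $K$ denote positive constants that may change from line to line.

### 2.1 The neck

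Near $L_1$ there are analytic canonical coordinates, consisting of a pair $(\xi,\eta)$ and a plane with symplectic polar coordinates $(J,\theta)$, in which

$$h=F(I,J)=\omega J-\lambda I+\cdots,\qquad I=\xi\eta,\qquad \omega,\lambda>0$$

(Moser 1958; Rüssmann 1964). Thus $I$ and $J$ are conserved, $\dot\theta=F_J$, $\dot\xi=|F_I|\xi$ and $\dot\eta=-|F_I|\eta$. The Lyapunov orbit is $\xi=\eta=0$, $J=J_h$.

We choose signs so that the branches $\xi>0$ and $\eta>0$ point toward the Moon. The sphere $\xi+\eta=0$ divides the bounded energy surface, and the *lunar realm* is the side $\xi+\eta>0$. An orbit leaves the realm when it crosses this sphere. This differs from the dividing line $x=x_{L_1}$ of de Oliveira et al.: an orbit that winds along the Lyapunov orbit and falls back is not counted as having left.

Fix a small box $|\xi|,|\eta|\le\delta$, with faces $\Pi^u=\{\xi=\delta\}$ and $\Pi^s=\{\eta=\delta\}$. On an energy surface these faces are disks with area form $dJ\wedge d\theta$, and we use $(\theta,I)$ as coordinates on them. The disks $D^{u,s}=\{I\le0\}$ have the same area. Their boundaries $\Gamma^{u,s}$ lie on the unstable and stable manifolds.

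An orbit arriving at $\Pi^s$ with $I<0$ leaves the realm. If $I>0$, it passes to $\Pi^u$ in time $|F_I|^{-1}\log(\delta^2/I)$, by the map

$$(\theta,I)\mapsto(\theta+\Theta,I),\qquad \Theta=\kappa(I,h)\log\frac{\delta^2}{I},\qquad \kappa=\frac{F_J}{|F_I|}>0. \tag{1}$$

A lone $\kappa$ will mean $\kappa(0,h)$. A point whose orbit eventually leaves the realm is an *exit point*. Exit points form an open set, jointly with $h$.

By a *homoclinic orbit* we always mean one that stays in the lunar realm. It starts on $\Gamma^u$ at an angle $\theta_-$ and ends on $\Gamma^s$ at an angle $\theta_+$. Nearby orbits define an analytic area-preserving map $G=(G_1,G_2)$ from $\Pi^u$ to $\Pi^s$. Write

$$G_1=f(\theta,h)+O(I),\qquad G_2=\varphi(\theta,h)+b(\theta,h)I+O(I^2).$$

We call $\varphi$ the *splitting function*. Where $\varphi=\varphi_\theta=0$, preservation of area gives $bf_\theta=1$. The homoclinic orbit is a *crossing* if $\varphi$ changes sign at $\theta_-$.

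### 2.2 Results from the literature

**(F1)** On a set $\mathcal P=\{0<\mu<1,\ 0<h<h_1(\mu)\}$, with $h_1$ positive and continuous, the bounded energy surface has a 3-2-3 foliation (Liu and Salomão 2026, Thm. 1.2, whose proof is computer-assisted). We use the following standard consequence (de Paulo and Salomão 2018; Liu and Salomão 2025, Sect. 8). The lunar chamber contains a plane of finite area transverse to the flow. The flow carries $D^u$ forward, and $D^s$ backward, onto two closed disks in this plane. The return map is an area-preserving diffeomorphism from the complement of the second disk onto the complement of the first.

**(F2)** For some $\mu_*$ close to $1$, transverse homoclinic orbits exist at parameters $(\mu,h)$ arbitrarily close to $(\mu_*,0)$ (Llibre et al. 1985).

**(F3)** The one-form $\alpha=-(q-q_{\rm Moon})\cdot dp$ is a primitive of the symplectic form and is smooth in Levi-Civita coordinates. It is positive on the flow in the lunar part of the level $h=0$, except at $L_1$ (Albers et al. 2012, Sects. 5–7).

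### 2.3 The theorem

Let $\Phi$ be the flux measure on the orbits entering the lunar realm, and let $\tau$ be their residence time. Liouville measure is $d\Phi\,dt$. Hence $\int\tau\,d\Phi$ is at most the volume of the realm, and $\tau<\infty$ almost everywhere. The *survival probability* $P_C(t)$ is the fraction of the flux with $\tau>t$.

At a point of such a passage, $t_f+|t_b|=\tau$. Since $\int_0^\tau s(\tau-s)\,ds=\tau^3/6$, the Liouville mean of the transit time over all passages is

$$\langle|t_ft_b|\rangle_C=\frac{\int\tau^3\,d\Phi}{6\int\tau\,d\Phi}. \tag{2}$$

**Theorem.** *There is a set $\mathcal E\subset(0,1)$, with no accumulation point in $(0,1)$, such that the following hold.*

**A.** *If $\mu\in\mathcal E$, then for every $C<C_1$ close to $C_1$ the lunar branches of the two manifolds coincide and $P_C(t)$ decays exponentially.*

**B.** *If $\mu\notin\mathcal E$, there are disjoint intervals $\mathcal J_n$ of Jacobi constants, accumulating at $C_1$ from below, and values $C^{(n)}\in\mathcal J_n$ with these properties.*

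1. *As $C$ crosses $\mathcal J_n$ in a suitable direction, the set of orbits confined to a certain thin tube in the lunar realm is first empty. An elliptic periodic orbit is then born in a saddle-node bifurcation, is surrounded by KAM tori on a subinterval, and loses stability by period doubling. At the end, the confined set is a hyperbolic horseshoe.*

2. *There are $c_n,t_n>0$ such that*
$$P_C(t)\ge c_nt^{-3}\qquad\text{whenever } t\ge t_n \text{ and } |C-C^{(n)}|\le c_n/t. \tag{3}$$

3. *The mean transit time is infinite at every $C^{(n)}$. For every small $\varepsilon_0>0$ there is $c>0$ such that, for all large $t$,*
$$\int_{C_1-\varepsilon_0}^{C_1}P_C(t)\,dC\ge c\,t^{-4}.$$

## 3 Order-chaos-order

A homoclinic orbit at energy $h_\sharp$ is an *unfolding tangency* if:

- $\varphi=\varphi_\theta=0$ and $\varphi_{\theta\theta}=2q\neq0$ on it;
- the nearby critical value of $\varphi(\cdot,h)$ changes sign at $h_\sharp$;
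- $\Gamma^u$ contains an exit point.

Assume we have one, and put the origin of $\theta$ at the critical point of $\varphi(\cdot,h)$. For a large integer $k$, define $\varepsilon=\varepsilon_k(h)$ by $G_1(0,\varepsilon,h)+\Theta(\varepsilon,h)=2\pi k$. Then $\varepsilon\to0$ as $k\to\infty$. With $r$ small and $\Lambda=e^{2\pi/\kappa}$, consider the strip and the return map

$$\mathcal U=\{|\theta|\le r,\ \Lambda^{-2}\le I/\varepsilon\le\Lambda^2\},\qquad \Psi=\big(G_1+\Theta(G_2)-2\pi k,\ G_2\big).$$

An orbit that stays in $\mathcal U$ stays in the lunar realm. We rescale by

$$\theta=\varepsilon X,\qquad I=\varepsilon+\varepsilon^2Y,\qquad M=\varepsilon^{-2}\big(G_2(0,\varepsilon,h)-\varepsilon\big).$$

**Proposition 1.** *For large $k$ there is an energy interval, shrinking to $h_\sharp$ as $k\to\infty$, on which the following hold.*

(a) *After a fixed affine change of $(X,Y)$, the map $\Psi$ converges on compact sets, with all derivatives, to*
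$$x_{n+1}+x_{n-1}=a-x_n^2. \tag{4}$$
*The parameter $a$ runs continuously through $[-2,10]$.*

(b) *Orbits that stay in $\mathcal U$ for all time satisfy $|X|,|Y|\le K_0$, with $K_0$ independent of $k$.*

(c) *If an arc in $\mathcal U$ starts at a fixed point of $\Psi$ and contains no exit point, then all its forward images lie in $\mathcal U$.*

*Proof.* (a) We have $M=\varepsilon^{-2}(\varphi(0,h)+O(\varepsilon))$, and $\varphi(0,h)$ changes sign at $h_\sharp$. So $M$ sweeps any given compact interval while $h$ stays arbitrarily close to $h_\sharp$. Taylor expansion and (1) give the limit map

$$Y'=M+bY+b_\theta X+qX^2,\qquad X'=f_\theta X-\kappa Y',$$

with coefficients evaluated at the tangency. Put $B=f_\theta+b-\kappa b_\theta$ and $x=\kappa qX-B/2$. Eliminating $Y$ and using $bf_\theta=1$ gives (4), with $a=B^2/4-B-\kappa^2qM$.

(b) Let $\bar X$ and $\bar Y$ be the suprema of $|X|$ and $|Y|$ along the orbit. In $\mathcal U$ we have $|\Theta(I)-\Theta(\varepsilon)|\ge c\varepsilon|Y|$. The first component of $\Psi$ therefore gives $\bar Y\le K\bar X+K\varepsilon\bar Y$.

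Also
$$G_2(\theta,I)-G_2(0,\varepsilon)=\varphi(\theta)-\varphi(0)+O(\varepsilon|\theta|+|I-\varepsilon|),$$
and $|\varphi(\theta)-\varphi(0)|\ge|q|\theta^2/2$. The second component therefore gives $\bar X^2\le K(1+\bar X+\bar Y)$. The two inequalities bound $\bar X$ and $\bar Y$.

(c) On such an arc, $G_2/\varepsilon$ stays in $[\Lambda^{-2},\Lambda^2]$. Otherwise, along an initial subarc, $\Theta(G_2)$ varies by $4\pi+o(1)$ while $G_1$ varies by less than $\pi$. The image then winds fully around $\Gamma^u$ at distance $O(\varepsilon)$. It meets the open set of exit points, a contradiction.

In particular, such an arc cannot reach $|\theta|=r$, where $|G_2|\ge cr^2\gg\varepsilon$. Its image has $I$ in the permitted range. If the image left $\mathcal U$, an initial piece of it would be an arc of the same kind reaching $|\theta|=r$. So the image lies in $\mathcal U$, and we iterate. ∎

Table 1 lists known regimes of (4). The fixed point $x=-1+\sqrt{1+a}$ has trace $2-2\sqrt{1+a}$. Its twist is nonzero at $a=-1/2$ (Dullin et al. 2000). The horseshoe is due to Devaney and Nitecki (1979).

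**Table 1** One cycle of the limit map.

| $a$ | Behavior |
|---|---|
| $-2$ | no bounded orbit |
| $-1$ | saddle-node bifurcation |
| $-1/2$ | elliptic fixed point with KAM curves |
| $5/4$ | 1:3 resonance |
| $3$ | period doubling |
| $10$ | bounded orbits form a hyperbolic horseshoe |

By Proposition 1(a,b), these regimes persist for $\Psi$, with the bifurcations at nearby values of $a$. Thus each unfolding tangency yields an interval as in part B.1.

## 4 Invariant manifolds

We now show that, for $\mu$ outside a discrete set, unfolding tangencies occur at arbitrarily small $h$.

### 4.1 Crossing or coincidence

An *edge* is a homoclinic orbit together with a side of $\theta_-$ on which $\varphi>0$ near $\theta_-$.

**Lemma 2.** *The orbits on the positive side of an edge return to $\Pi^u$ along a spiral converging to $\Gamma^u$. Its turns are graphs $I=E(\theta)$ with $E\to0$ and $|E'|\le KE$. If there is a crossing, there are infinitely many transverse homoclinic orbits.*

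*Proof.* At distance $s$ from $\theta_-$ we have $\varphi=cs^n(1+O(s))$ for some $n\ge1$. By (1), the derivative of the return angle with respect to $\log I$ tends to $-\kappa$. This gives the spiral.

Near a crossing of order $n$, a turn of the spiral has $G_2=\varphi+O(E)$. This function has a zero within distance $O(E^{1/n})$ of the crossing. There $|\varphi_\theta|\ge cE^{1-1/n}$, which dominates the $O(E)$ derivative of the remainder. The zero is therefore simple. ∎

**Lemma 3.** *For $(\mu,h)\in\mathcal P$, exactly one of the following holds. Either there is a crossing, or there is* coincidence: *the flow carries $D^u$ onto $D^s$ in bounded time within the realm.*

*Proof.* In the plane of (F1), successive images of $D^u$ are disjoint until one meets the image of $D^s$. This must happen, because the plane has finite area. The two disks have equal area, so their boundaries meet. If the boundaries are equal, we have coincidence, and there is no crossing.

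Otherwise the intersections are isolated, by analyticity. If none is a crossing, equality of the areas forces the disks to touch from outside. Then $\varphi\ge0$ and $b<0$ at a point of contact. Along a late turn of the resulting spiral, $G_2=\varphi+bE+O(E^2)$ is negative at the angle of contact and positive at a fixed distance from it. This gives a crossing. ∎

Let $Z\subset\mathcal P$ be the set of coincidence parameters. Let $\mathcal E$ be the set of $\mu$ for which $Z$ contains the whole segment $\{\mu\}\times(0,h_1(\mu))$.

**Proposition 4.** *The set $\mathcal E$ has no accumulation point in $(0,1)$. For $\mu\notin\mathcal E$, the coincidence energies form a closed discrete subset of $(0,h_1(\mu))$.*

*Proof.* Crossings persist under perturbation, so $Z$ is closed. Near a point of $Z$, the splitting function is defined on the whole circle and is analytic in $(\theta,\mu,h)$. By equality of areas, $\varphi(\cdot,\mu,h)$ either vanishes identically or changes sign. Hence $Z$ is locally the common zero set of the analytic functions $\varphi(\theta,\cdot,\cdot)$.

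The identity theorem along a segment gives the second claim. If $\mathcal E$ accumulated in $(0,1)$, the identity theorem in $\mu$ would give $Z$ an interior point. Since $\mathcal P$ is connected, we would have $Z=\mathcal P$, contrary to (F2). ∎

For the rest of this section, fix $\mu\notin\mathcal E$.

### 4.2 Continuation of homoclinic orbits

For a homoclinic orbit, let $T$ be the regularized time spent outside the box. Let $\Theta_1,\dots,\Theta_m$ be the angles (1) of its intermediate passages through the box.

**Lemma 5.** *Take $\delta$ small, and then $h_1$ small. Consider a continuous, piecewise analytic family of homoclinic orbits along which $h$ is monotone or constant. Suppose that $\varphi_\theta\ge0$ throughout, or that $\varphi_\theta\le0$ throughout. Then $T$ is bounded on the family, and continuous lifts of the end angles satisfy*

$$\theta_+-\theta_-=\sum_i\Theta_i+O(1). \tag{5}$$

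*Proof.* Every excursion from the box takes a definite time, so $m+1\le KT$. We first prove (5) with error $O(T+1)$.

On the Levi-Civita double cover in $\mathbb R^4$, the tangent bundle of the energy surface modulo the flow has a global quaternionic frame. We follow the tangent vector of $\Gamma^u$ in this frame. Outside the box it turns at a bounded rate, uniformly as $h\to0$. On the disks $\Pi^{u,s}$, angles in this frame differ by a bounded continuous function from Cartesian angles in the $(J,\theta)$-plane.

The differential of (1) is a shear followed by the rotation through $\Theta$, and a shear turns a vector by less than $\pi$. Hence a passage contributes $\Theta+O(1)$. There is no further unbounded multiple of $2\pi$, since that multiple depends continuously on the passage and the set of passages is connected. The total rotation is thus $\sum\Theta_i+O(T+1)$.

The vector starts tangent to $\Gamma^u$. Its final angle with $\Gamma^s$ has a sine of the same sign as $\varphi_\theta$, so this angle stays bounded along the family. The total rotation is therefore also $\theta_+-\theta_-+O(1)$.

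Next we bound $T$. Near $L_1$, write $\alpha=J\,d\theta+\xi\,d\eta+dU$. Let $z_\pm$ be the endpoints of the orbit on $\Gamma^s$ and $\Gamma^u$, and set

$$S=\int_{z_-}^{z_+}\alpha-U(z_+)+U(z_-)-J_h(\theta_+-\theta_-).$$

The first variation formula for the action gives

$$dS=\Big(t_{\rm tot}-\frac{\theta_+-\theta_-}{F_J(0,J_h)}\Big)dh,$$

where $t_{\rm tot}$ is the physical time from $z_-$ to $z_+$. A passage with values $I_i,J_i$ and duration $t_i$ satisfies $I_it_i=O(\delta^2)$ and $J_i-J_h=O(I_i)$. Hence $t_i-\Theta_i/F_J(0,J_h)=O(I_it_i)$ is bounded, and

$$|dS|\le K(T+1)\,|dh|.$$

The action of a passage is $J_i\Theta_i+I_iF_It_i+O(\delta)=J_h\Theta_i+O(\delta)$. Let $S_{\rm out}$ be the action outside the box. Since $J_h=O(h)$, we obtain

$$S\ge S_{\rm out}-K\delta(m+1)-K_\delta\,hT-\text{const},$$

where $K$ is independent of $\delta$ and only the last term depends on the family.

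By (F3), for small $h$ the integrand of $S_{\rm out}$ is at least some $c_\delta>0$. Each excursion also crosses a fixed region away from $L_1$, so $S_{\rm out}\ge c_0(m+1)$ with $c_0$ independent of $\delta$. Choosing $\delta$ and then $h_1$ small gives $S\ge c_\delta T/4-\text{const}$.

Gronwall's inequality now bounds $S$, and therefore $T$. This also gives (5). ∎

We shall use the following observation. If homoclinic orbits have bounded $T$ and their starting points converge at a positive energy, the limit point is homoclinic. Indeed, it cannot be an exit point. If it never reached $\Gamma^s$, the values of $T$ would be unbounded.

**Lemma 6.** *At an energy without coincidence, no splitting function vanishes identically. There are thus only countably many homoclinic orbits.*

*Proof.* Otherwise, take a maximal open arc of $\Gamma^u$ on which the splitting functions vanish locally. It is not the whole circle, because a crossing exists. By Lemma 5, an endpoint of the arc is homoclinic. By maximality, the splitting function of that endpoint has an isolated zero.

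On the side of the arc, this function is either negative or positive. If it is negative, the arc contains exit points. If it is positive, the spiral of Lemma 2 meets the exit points adjacent to a crossing. Both are impossible for an arc of homoclinic orbits.

Consequently, only finitely many homoclinic orbits have total time below any given bound. ∎

Let $\theta_*$ be the only zero of $\varphi(\cdot,h_*)$ in a small closed interval $N$ centered at $\theta_*$. We call this orbit a *fold* if, along some sequence $h_i\to h_*$, one of the following occurs:

- a component of $\{\varphi(\cdot,h_i)>0\}$ lies in the interior of $N$;
- $\varphi(\cdot,h_i)>0$ on all of $N$.

If the orbit is not a fold, then for nearby $h$ each positive component contains exactly one endpoint of $N$. Each edge at $h_*$ then continues uniquely and continuously, and these continuations are all the nearby edges.

**Proposition 7.** *Folds occur at arbitrarily small energies without coincidence.*

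*Proof.* Take any small $h_0$ without coincidence. Let $h_c$ be the largest coincidence energy below $h_0$, or $0$ if there is none. Suppose there is no fold in $(h_c,h_0]$.

By Lemmas 2 and 3, there are infinitely many edges at $h_0$. We continue them toward lower energy. Each family is semianalytic and keeps the weak sign of $\varphi_\theta$, so Lemma 5 applies.

Suppose a family stops at $h'>h_c$. The limit set of $\theta_-$ is connected and consists of homoclinic angles. By Lemma 6 it is a point. By time reversal, the same holds for $\theta_+$. Equation (5) then bounds $\sum\Theta_i$, and hence the total time. The family converges to a homoclinic orbit at $h'$, which is not a fold, so the family continues past $h'$.

Thus all the families exist on $(h_c,h_0]$. By uniqueness of continuation, they remain distinct.

Near $h_c$ there is a splitting function $\varphi^0$ defined on the whole circle, with associated angle map $f^0$, that tends uniformly to zero as $h\to h_c$. For $h_c>0$ it is given by the coincidence. For $h_c=0$, the bound on $T$ shows that the lunar unstable branch of $L_1$ returns to $L_1$. The transition map along this loop moves the center of the disk by $O(h)$, whereas $\Gamma^u$ has radius of order $\sqrt h$. In this case $\varphi^0$ and $f^0$ are analytic in $\theta$ and $\sqrt{J_h}$.

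In both cases, equality of areas gives $\varphi^0$ a zero for each $h>h_c$ close to $h_c$. By analyticity, its zeros form finitely many arcs whose starting and ending angles converge as $h\to h_c$. Call these orbits *primary*.

Along a family of edges, being primary is an open and closed condition. Some family is therefore not primary at any $h$ close to $h_c$. Its angles $\theta_\pm$ never meet the primary starting and ending angles, so their lifts are bounded.

However, this family has a passage with $I=\varphi^0(\theta_-,h)\to0$, and so $\sum\Theta_i\to\infty$. This contradicts (5). ∎

### 4.3 From folds to quadratic tangencies

A fold may have any finite order. We obtain a quadratic tangency by comparing $\log\varphi$ with spirals of many different slopes.

**Proposition 8.** *If a fold occurs at an energy $h_*$ without coincidence, then unfolding tangencies occur at energies arbitrarily close to $h_*$.*

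*Proof.* *Step 1: spirals.* A transverse homoclinic orbit exists at $h_*$ and persists nearby. By (1), it gives an unstable spiral in $\Pi^u$ and a stable spiral in $\Pi^s$. Their turns satisfy

$$\log E_j=-\frac{\theta+2\pi j}{\kappa}+\gamma(h)+o(1),\qquad \log\tilde E_k=\frac{\nu(\theta-2\pi k)}{\kappa}+\tilde\gamma(h)+o(1), \tag{6}$$

with $\nu=1$. The errors tend to zero with two $\theta$-derivatives, uniformly in $h$.

There is a second spiral in $\Pi^s$, with $\nu=2$. The fixed set of $R$ is an analytic curve in the energy surface that crosses the Lyapunov orbit. Since $R$ exchanges the lunar branches, this curve has the form

$$\xi=s,\qquad \eta=cs+O(s^2),\qquad \theta=\theta_0+O(s).$$

Following it backward to $\Pi^s$ gives $\theta=\text{const}+\frac\kappa2\log I+O(\sqrt I)$. This is (6) with $\nu=2$.

For either value of $\nu$, it suffices to find a quadratic tangency between $G(\operatorname{graph}E_j)$ and $\operatorname{graph}\tilde E_k$ whose critical value changes sign. For $\nu=1$ this is immediate. For $\nu=2$, take an $R$-invariant section on which $R$ acts as $(x,y)\mapsto(x,-y)$. The unstable curve is a graph $y=\chi(x,h)$, and the stable curve is $y=-\chi(x,h)$. They have the required tangency. In both cases, the persisting crossing supplies an exit point on $\Gamma^u$.

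*Step 2: slopes.* Put $j=\nu k+d$ with $d$ large and fixed. The intersection equation is $\varphi=\psi_k$, where

$$\log\psi_k=-\frac{2\pi\nu k}{\kappa}+\beta_d(\theta,h)+o(1),\qquad e^{\beta_d}=e^{\nu f/\kappa+\tilde\gamma}-b\,e^{-(\theta+2\pi d)/\kappa+\gamma}.$$

A fold is a zero of some order $n\ge2$, so $bf_\theta=1$ there. At the fold,

$$\sigma_d:=\partial_\theta\beta_d=\frac{\sigma^s-r_d\,\sigma^u}{1-r_d},\qquad \sigma^s=\frac{\nu f_\theta}{\kappa},\qquad \sigma^u=\frac{b_\theta}{b}-\frac1\kappa,$$

where $r_d$ is a nonzero geometric sequence tending to $0$. Since $f_\theta\ne0$, we can choose $\nu\in\{1,2\}$ with $\sigma^s\neq\sigma^u$. The slopes $\sigma_d$ are then distinct.

Fix $4n+1$ of these slopes, with mutual distances greater than $4\zeta$. Fix $A$ larger than $1+|\partial_\theta^2\beta_d|$ near the fold, for all the chosen $d$.

*Step 3: a nondegenerate slope.* Set $L=\log\varphi$ where $\varphi>0$. We work in $|\theta-\theta_*|\le\ell$, with $\ell$ small.

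The functions $\varphi\varphi_{\theta\theta}-\varphi_\theta^2\pm A\varphi^2$ vanish to order exactly $2n-2$ at the fold. So, for $h$ near $h_*$, each has at most $2n-2$ zeros. The set $\{|L_{\theta\theta}|\le A\}$ then has at most $4n$ components. The function $L_\theta$ maps each component into an interval of length at most $2A\ell$, which we take smaller than $\zeta$. Hence one of the $4n+1$ intervals $[\sigma_d-\zeta,\sigma_d+\zeta]$ misses all these images.

Along the sequence $h_i$ in the definition of a fold, $L_\theta$ takes every value in any prescribed bounded range, for large $i$, on an interval where $\varphi>0$. In the first case of the definition, this holds because $L\to-\infty$ at both ends of the component. In the second case, it holds because $L_\theta\sim n/(\theta-\theta_*)$ at $h=h_*$.

So, for one $d$ and infinitely many $h_i$, there is an interval $N(h_i)$ with

$$|L_{\theta\theta}|>A\ \text{ on }N(h_i),\qquad L_\theta\big(N(h_i)\big)=[\sigma_d-\zeta,\sigma_d+\zeta].$$

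These conditions are subanalytic (Bierstone and Milman 1988). Such intervals $N(h)$ therefore exist, and vary continuously, for all $h$ on one side of $h_*$ and close to it. They converge to $\theta_*$, because $|L_\theta|$ is large throughout the punctured interval at $h=h_*$.

*Step 4: the tangency.* Take $\ell$ small enough that $|\partial_\theta\beta_d-\sigma_d|<\zeta/2$. For large $k$, the function $L-\log\psi_k$ has a unique critical point in $N(h)$, and it is nondegenerate. Its critical value is analytic in $h$.

At any fixed $h\ne h_*$ on the chosen side, this value is positive for large $k$. For fixed $k$, it tends to $-\infty$ as $h\to h_*$, because $\varphi\to0$ on $N(h)$. It therefore changes sign at an isolated zero $h_\sharp$ in between. This is the required tangency. ∎

Propositions 7 and 8 give unfolding tangencies at distinct energies tending to $0$. Applying Proposition 1 to each, with $k$ large, gives disjoint intervals $\mathcal J_n$. This proves B.1.

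## 5 Transport analysis

Fix an unfolding tangency. For large $k$, the elliptic fixed point of $\Psi$ has trace exactly $-1$ at some energy $h_r$, where $a$ is close to $5/4$. The corresponding Jacobi constant will be $C^{(n)}$.

A slow orbit near this point contributes to $P_C$ only if it eventually reaches the neck. We first show that the limit map has no barrier around the point.

### 5.1 Escape from the resonance

At $a=5/4$, the substitution $x_n=\frac12-y_n$ turns (4) into

$$y_{n+1}+y_n+y_{n-1}=y_n^2. \tag{7}$$

Write $(y_0,y_1,y_2)=(p,-s,v)$. Then $v=s+d$, where $d=s^2-p$. The third iterate is

$$p'=v^2-v+s=v^2-d,\qquad s'=v+p'-p'^2. \tag{8}$$

Its quadratic part is $(p^2-2ps,\ s^2-2ps)$, so the ray $p=0$, $s>0$ is repelling.

**Lemma 9.** *Let $W$ be an arc issuing from the origin. Suppose that, under (8), the backward orbits of its points tend to the origin monotonically in $s$, inside the sector $|p|\le s/10$. Then $W$ contains a point with unbounded forward orbit.*

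*Proof.* Let $\mathcal D=\{s>0,\ 0\le p\le s^2/2\}$. In $\mathcal D$ we have $s^2/2\le d\le s^2$.

*Points of $\mathcal D$ with $v\le2/3$ are mapped into $\mathcal D$.* Clearly $p'\ge0$. From $d\ge(v-d)^2/2$ we get $d\ge v^2(1-v)/2$. Hence $p'\le e:=v^2(1+v)/2<1/2$. The function $\sqrt{2t}-t+t^2$ increases on $[0,1/2]$, so

$$\sqrt{2p'}-p'+p'^2\le v\Big(1+\frac v2\Big)-e+e^2=v-\frac{v^3}{2}+\frac{v^4(1+v)^2}{4}\le v.$$

The last step uses $v(1+v)^2\le2$. Thus $\sqrt{2p'}\le s'$, as required. Moreover $s'\ge v$, so $v'\ge v+v^2/2$.

*Near the origin, $W$ lies in $\mathcal D$.* Put $g=p-s^2/2$. For small fixed $s$, within the sector,

$$\frac{\partial p'}{\partial p}=1-2v,\qquad \frac{\partial g'}{\partial p}=1-2v+O(s^2),$$

and both derivatives lie in $(0,1)$. By the previous step, $p'\ge0$ at $p=0$, and $g'\le0$ at $g=0$. Hence $p'<0$ implies $p\le p'$, and $g'>0$ implies $g\ge g'$. A point outside $\mathcal D$ cannot then have a backward orbit tending to the origin.

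*Some iterate of $W$ meets $\mathcal D$ at $v=1$.* Iterating an initial subarc, we obtain an arc in $\mathcal D$ from the origin to $v=2/3$, along which $v\le 2/3$. At its end $s\ge0.4$, so $p'=s-2/9\ge0.17$. This gives $s'\ge0.8$ and $v'>1$. The image arc lies in $\mathcal D$ and passes through $v=1$.

*This point escapes.* At $v=1$ we have $0.6\le s\le\sqrt3-1<0.733$. Equation (7) gives

$$y_3=s,\qquad -y_4=1+s-s^2\ge1.195,\qquad y_5=y_4^2-y_4-s\ge1.87.$$

It follows that

$$y_6\ge y_5^2-y_5+1.19\ge\tfrac32y_5\ge2.8,\qquad y_7\ge y_6\big(y_6-\tfrac53\big)>\max(3.1,\,y_6).$$

From then on $y_{n+1}\ge y_n(y_n-2)$, so $y_n\to\infty$. ∎

### 5.2 Slow orbits

Let $\Delta=|h-h_r|$. At an exact 1:3 resonance, the only quadratic term that survives in the third iterate is a multiple of $\bar z^2$, in a suitable complex coordinate $z$. This multiple is nonzero for (8), and hence for $\Psi$ when $k$ is large. Centering $z$ at the fixed point and scaling it, we have

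$$\Psi^3(z)=z+\bar z^2+O(|z|^3+\Delta|z|).$$

At $\Delta=0$ these maps converge to (8) as $k\to\infty$. We arrange that the positive real axis corresponds in the limit to the ray $p=0$, $s>0$.

Put $u=1/\operatorname{Re}z$, $w=\operatorname{Im}z/\operatorname{Re}z$ and $e=u^{-2}+\Delta$. Then

$$u'=u-1+w^2+O(ue),\qquad w'=w-\frac{(3-w^2)w}{u}+O(e). \tag{9}$$

The error terms obey the same bounds after applying $u\partial_u$ or $\partial_w$. Consider the sector

$$u\ge u_*,\qquad |w|\le w_0,\qquad \Delta u\le c_1.$$

We choose $w_0$ small and $u_*$ large, both independent of $k$, and then $c_1$ small, depending on $k$. Call a graph $w(u)$ in the sector *flat* if $|dw/du|\le1/u$.

**Lemma 10.** *In the sector, $u$ decreases at each step by an amount in $[1/2,3/2]$, and the bound $|w|\le w_0$ is preserved. Flat graphs are mapped to flat graphs. While they remain in the sector, all iterates change $u$-lengths on them by a factor in $[1/K,K]$.*

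*Proof.* The first claims follow from (9), which gives $|w'|\le(1-2/u)|w|+Ke$.

For a tangent vector with slope $\varsigma=u\,dw/du\in[-1,1]$, differentiation of (9) gives

$$\frac{du'}{du}=1+O\Big(e+\frac{|w|}u\Big),\qquad \varsigma'=\Big(1-\frac4u\Big)\varsigma+O\Big(e+\frac{|w|}u\Big).$$

Hence $|\varsigma'|\le1$.

An orbit starting at $u_0$ spends at most $2u_0$ steps in the sector, so $\sum e\le K$ along it. Summing the inequality for $|w'|$ gives $\sum|w|/u\le K$. The product of the factors $du'/du$ is therefore bounded above and below. ∎

For $\Delta=0$, call a flat graph over $[u_*+2,\infty)$ *admissible* if the backward orbits of its points stay in the sector. Together with the fixed point, such a graph forms an arc.

**Lemma 11.** *For large $k$, every admissible graph contains an exit point.*

*Proof.* Otherwise there are admissible graphs without exit points for arbitrarily large $k$. By Proposition 1(c), their complete orbits stay in $\mathcal U$. By Proposition 1(b), these orbits are bounded by $K_0$.

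By the Arzelà–Ascoli theorem, a subsequence converges to an admissible graph for (8), all of whose orbits are bounded. This contradicts Lemma 9. ∎

### 5.3 Proof of the remaining statements

*Proof of B.2.* Fix $k$ large. Take $u_0$ large and $\Delta\le c_1/(2u_0)$. For each $w\in[-w_0,w_0]$, iterate the segment $u_0\le u\le2u_0$ under $\Psi^3$ until its left end first satisfies $u<u_*+2$. This takes at least $u_0/2$ steps. By Lemma 10, the final curve is a flat graph covering $[u_*+2,\,cu_0]$.

As $u_0\to\infty$, every sequence of final curves has a subsequence converging locally to an admissible graph. That graph contains an exit point, by Lemma 11, and exit is an open condition. There are therefore constants $\ell_1,u^*,t^*$ with the following property. For all large $u_0$, each final curve has a piece of $u$-length $\ell_1$, contained in $u\le u^*$, whose points leave the realm within time $t^*$.

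By Lemma 10, this piece comes from a subsegment of length at least $c$ within $[u_0,u_0+K]$. The invariant area is comparable to $u^{-3}du\,dw$. Integrating over $w$, the selected initial points have area at least $c\,u_0^{-3}$.

Now follow these points to the sphere $\xi+\eta=0$. This map locally preserves area, and its multiplicity is bounded. Indeed, an orbit meets $\Pi^u$ boundedly often during the last $t^*$ units of time, and it meets $[u_0,u_0+K]$ boundedly often during one stay in the sector.

Each selected orbit has spent time at least $c\,u_0$ in the realm. The outgoing flux with residence time greater than $c\,u_0$ is thus at least $c\,u_0^{-3}$. Incoming and outgoing residence times have the same distribution, because the flow preserves flux. Taking $u_0$ proportional to $t$ proves (3). ∎

*Proof of B.3.* At $C=C^{(n)}$, estimate (3) gives

$$\int\tau^3\,d\Phi\ge c\int_{t_n}^\infty t^2\,t^{-3}\,dt=\infty.$$

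The denominator in (2) is finite, so the mean transit time is infinite. Every interval $(C_1-\varepsilon_0,C_1)$ contains some $C^{(n)}$. Integrating (3) over $|C-C^{(n)}|\le c_n/t$ gives the bound $c\,t^{-4}$. ∎

*Proof of A.* Under coincidence, the flow maps $D^u$ diffeomorphically onto $D^s$ in bounded time. The values of $|I|$ on entrance and on exit are therefore comparable, and the normal form gives $\tau\le K(1+|\log|I||)$. The flux with $|I|<x$ is $O(x)$, so $P_C(t)\le Ke^{-ct}$. ∎

## 6 Conclusions

For every mass ratio outside a discrete set, the lunar realm undergoes infinitely many local order-chaos-order cycles as $C\to C_1$. Each cycle contains the two kinds of bifurcation observed by de Oliveira et al. (2020), with a multiplier at $+1$ and at $-1$. Each is created by the manifolds of the Lyapunov orbit.

The same manifolds decide the transport. If they coincide at all nearby energies, the residence time has an exponential tail. Otherwise the energy-averaged tail is bounded below by a power law, and the mean transit time is infinite at infinitely many energies. Thus the color range of a transit time map computed with a finite cutoff can conceal a divergent mean.

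Three limitations remain:

- The intervals $\mathcal J_n$ are not explicit, and the chaotic stage of a cycle concerns a thin tube, not an entire surface of section.
- We have not shown that $\mathcal E$ is empty. The computations of de Oliveira et al. show distinct branches for $\mu=0.01215$, which suggests that this value is not exceptional, but they are not a proof.
- Our estimates are lower bounds. Numerical work on mixed systems suggests a heavier tail, with exponent near $1.57$ (Cristadoro and Ketzmerick 2008), and proving this remains open.
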